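\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\para}[1]{\par\bigskip\refstepcounter{subsection}%
 \noindent\textsc{\thesubsection\ #1}\ ---\ \ignorespaces}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\tra}{\mathrm{tra}}
\newcommand{\HH}{\mathrm{H}_{\mathrm{mot}}}
\newcommand{\GB}{G_{\mathrm{MT}}}
\newcommand{\Glc}{G_\ell^\circ}
\DeclareMathOperator{\rk}{rk}

\title{On K3 partners of surfaces with $p_g=q=2$:\\ a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
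\maketitle

\begin{abstract}
Commelin and Penegini attached a K3 partner to every surface with $p_g=q=2$ and
maximal Albanese dimension. For product-quotient surfaces they linked the two
surfaces by an algebraic cycle, and for deformations of product-quotients they
proved the Tate and Mumford--Tate conjectures. We give a short proof of their
theorem. One character inequality replaces the classification of
product-quotient surfaces and the computer calculation, and no moduli space of
K3 surfaces is used.
\end{abstract}

\section{Introduction}

\para{}\label{setting}
Throughout, $S$ is a smooth projective surface over $\CC$ with $p_g=q=2$ whose
Albanese map $\alpha\colon S\to A$ is onto. Cohomology has rational
coefficients unless we say otherwise, and K3 surfaces are projective. Put
\[
 H^2_\new(S)=\bigl(\alpha^*H^2(A)\bigr)^\perp\subset H^2(S),
 \qquad T(S)=H^2_\new(S)^\tra ,
\]
where the superscript stands for the part orthogonal to all Hodge classes.
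A \emph{K3 partner} of $S$ is a K3 surface $X$ with an isomorphism of Hodge
structures $\iota\colon T(S)\to H^2(X)^\tra$. Commelin and Penegini
\cite{CP20} ask three questions about this notion.

\para{Question A.}
\emph{Does $S$ have a K3 partner?}

\smallskip\noindent
It always does. Here, as in \cite{CP20}, the argument is the one that Morrison
\cite{Mor87} gave for surfaces with $p_g=1$. We apply it to the single surface
$S$ and need no statement about families.

\para{Question B.}
\emph{Can the partner be chosen so that an algebraic cycle induces $\iota$?}

\smallskip\noindent
It can if $S$ is a product-quotient surface, that is, birational to
$(C_1\times C_2)/G$. The difficulty is to find the right elliptic curves in the
Jacobians of $C_1$ and $C_2$. The proof in \cite{CP20} takes the eight families
of Penegini's classification \cite{Pen11}, decomposes their Jacobians with
\texttt{MAGMA}, and compares Chow motives. For $G=Q_8$ it also needs the extra
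automorphisms found in \cite{FPP16}.

We argue uniformly. The equation $p_g=2$ singles out one irreducible
representation $V$ of $G$ and forces all the others to have dimension~$1$
(Lemma~\ref{unique}). If $\dim V>1$, the character of $V$ is therefore
non-positive away from the identity. This inequality produces the elliptic
curves (Lemma~\ref{elliptic}). The cycle is then the image of $C_1\times C_2$ in
$S\times X$, and it only has to be tested on one holomorphic $2$-form.

\para{Question C.}
\emph{Is $\iota$ motivated, in the sense of Andr\'e \cite{And96}?}

\smallskip\noindent
It is if $S$ deforms to a product-quotient surface. To see this, \cite{CP20}
builds families of K3 partners over \'etale open subsets of the base, using
moduli of K3 surfaces with level structure. We do not deform the partner at all.
We show that the motive of $S$ is abelian, and this makes every $\iota$
motivated.

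Together the answers form the main theorem of \cite{CP20}. We include the two
refinements found in the body of that paper: the integral isometry in point~1,
and the quotients of mixed type, which are covered by point~3.

\begin{theorem}\label{main}
Let $S$ be as in \S\ref{setting}.
\begin{enumerate}
\item The surface $S$ has a K3 partner $(X,\iota)$, and $\iota$ can be taken to
 be an isometry of the integral lattices.
\item A product-quotient surface $S$ has a K3 partner for which $\iota$ is
 induced by an algebraic cycle on $S\times X$.
\item Suppose that the connected component of $S$ in the Gieseker moduli space
 contains a product-quotient surface, or any other surface dominated by a
 product of two curves. Then $\iota$ is motivated for every K3 partner of $S$.
 Moreover, every model of $S$ over a finitely generated subfield of $\CC$
 satisfies the Tate and Mumford--Tate conjectures.
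\end{enumerate}
\end{theorem}

\para{Structure of this text.}
Section~\ref{invariants} collects what we need about $S$ and its deformations.
Points 1, 2 and 3 are proved in Sections \ref{hodge}, \ref{algebraic}
and~\ref{motivated} respectively.

\para{Attributions.}
The new arguments are those of Section~\ref{algebraic}. The choice of a Kummer
surface built from isogeny factors of the two Jacobians is taken from
\cite{CP20}. The Chevalley--Weil formula is a standard tool for
product-quotients; see for instance \cite{GP13}. Groups with a single
non-linear character were classified by Seitz \cite{Sei68}, but we do not use
his result. The last step of Lemma~\ref{elliptic} reproves the fact that an
abelian surface of Picard number~$4$ is not simple \cite{SM74}.

The method of Section~\ref{motivated} is the one Deligne \cite{Del72} and
Andr\'e \cite{And96} used for K3 surfaces, and Soldatenkov \cite{Sol19} for
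hyperk\"ahler manifolds. The final deduction of the Mumford--Tate conjecture
rests on \cite{Com16}, exactly as in \cite{CP20}. For a later account of the
subject, see \cite[\S5]{PP24}.

\section{On the invariants and deformations of surfaces with
\texorpdfstring{$p_g=q=2$}{pg = q = 2}}\label{invariants}

\para{}\label{simple}
A polarisable Hodge structure $H$ of weight $2$ is of \emph{K3 type} if its
Hodge numbers are $(1,n,1)$. In that case $H^\tra$ is simple. Indeed, of two
complementary Hodge substructures of $H^\tra$, one has type $(1,1)$ and hence
vanishes. Schur's lemma now gives the following criterion.

\smallskip\noindent
\emph{A morphism $H\to H'$ of Hodge structures of K3 type that is non-zero on
$H^{2,0}$ restricts to an isomorphism $H^\tra\to (H')^\tra$.}

\begin{lemma}\label{rank}
The Hodge structure $H^2_\new(S)$ is of K3 type and is polarised by the
intersection form. The surface $S$ is of general type, and $\dim T(S)\le 11$.
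\end{lemma}

\begin{proof}
The intersection form has positive index $2p_g+1=5$ on $H^2(S)$, and signature
$(3,3)$ on $\alpha^*H^2(A)$. So $H^2_\new(S)$ has positive index $2$, and it
has $h^{2,0}=1$. This gives the first claim.

Blowing up does not change $T(S)$, so assume that $S$ is minimal. Noether's
formula gives $e(S)=12-K_S^2$. If $S$ were not of general type, then $p_g=2$
would make it an elliptic surface with $e(S)=12$. Some fibre would then consist
of rational curves. The map $\alpha$ would contract this fibre, and hence all
fibres, which contradicts surjectivity. Thus $S$ is of general type and
$K_S^2\ge1$. Finally, $e(S)=2-8+b_2(S)$, so
\[
 \dim H^2_\new(S)=b_2(S)-6=e(S)=12-K_S^2\le 11. \qedhere
\]
\end{proof}

\para{Product-quotients.}\label{pq}
We call $S$ a \emph{product-quotient surface} if it is birational to
$(C_1\times C_2)/G$, where the finite group $G$ acts faithfully on the smooth
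projective curves $C_i$ and diagonally on their product. (Faithfulness costs
nothing. If $N$ is the kernel of the action on one curve, divide $G$ and the
other curve by $N$, and repeat.) The holomorphic forms on $S$ are the
$G$-invariant holomorphic forms on $C_1\times C_2$.

\para{Deformations.}\label{chain}
By a \emph{family} we mean a smooth proper morphism from an algebraic space to
a smooth connected algebraic curve, with connected projective fibres.

Two minimal surfaces in one connected component of the Gieseker moduli space
are linked by a finite chain of families. We recall why. The moduli space is the
quotient of a Hilbert scheme of pluricanonically embedded canonical models by a
connected group \cite{Gie77}. Hence the two canonical models are linked by flat
projective deformations over smooth connected curves $B$. The fibres have only
rational double points. By Artin's theorem on simultaneous resolution
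\cite{Art74}, each $B$ is covered by the images of non-constant maps of curves
$B'\to B$ over which the minimal resolutions form a family.

If one fibre of a family $f\colon\mathcal S\to B$ is as in \S\ref{setting},
then all fibres are, because $\alpha$ is onto exactly when the cup product
$\bigwedge^4H^1\to H^4$ is non-zero. The spaces
$H^2_\new=(H^1\cup H^1)^\perp$ form a direct summand $\mathbb V$ of the
variation of Hodge structures $R^2f_*\QQ$. It has an integral structure, and it
is polarised by Lemma~\ref{rank}.

\section{Hodge-theoretic K3 partners}\label{hodge}

\para{}
We begin with question A. Let $\Lambda$ be the even unimodular lattice of
signature $(3,19)$. We use two classical results.
\begin{itemize}
\item Every even lattice of signature $(2,n)$ and rank at most
 $11=\frac12\rk\Lambda$ embeds primitively in $\Lambda$
 \cite[Theorem 1.12.4]{Nik79}.
\item If $\omega\in\Lambda_\CC$ satisfies $\omega^2=0$ and
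 $\omega\cdot\bar\omega>0$, then there is an analytic K3 surface $X$ and an
 isometry $H^2(X,\ZZ)\cong\Lambda$ that takes $H^{2,0}(X)$ to $\CC\omega$
 \cite[Theorem 7.4.1]{Huy16}.
\end{itemize}

\begin{theorem}\label{A}
The lattice $T_\ZZ=T(S)\cap\bigl(H^2(S,\ZZ)/\mathrm{torsion}\bigr)$ is Hodge
isometric to $H^2(X,\ZZ)^\tra$ for some K3 surface $X$.
\end{theorem}

\begin{proof}
The lattice $T_\ZZ$ is orthogonal to $K_S$, so it is even by Wu's formula
$x^2\equiv x\cdot K_S \pmod 2$. By Lemma~\ref{rank} it has signature $(2,n)$ and
rank at most $11$. Embed it primitively in $\Lambda$, and let $X$ correspond to
a generator $\omega$ of $T(S)^{2,0}$. The complement $T_\ZZ^\perp$ consists of
$(1,1)$-classes and contains one of positive square, so $X$ is projective. By
\S\ref{simple} the embedding identifies $T(S)$ with $H^2(X)^\tra$. Since it is
primitive, it identifies the lattices too.
\end{proof}

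\section{Algebraic K3 partners}\label{algebraic}

We turn to question B. In this section $S$ is a product-quotient surface, with
$C_1$, $C_2$ and $G$ as in \S\ref{pq}. Put $\Omega_i=H^0(C_i,\Omega^1)$.

The space $H^0(S,\Omega^1)=\Omega_1^G\oplus\Omega_2^G$ has dimension $2$. Since
$\alpha$ is onto, it contains two forms with non-zero wedge product. Therefore
each $\Omega_i^G$ is a line $\CC\eta_i$, and both curves $C_i/G$ have genus~$1$.

\para{Galois covers of an elliptic curve.}\label{CW}
Let $C$ be one of the $C_i$. The group $G$ has generators $a,b,g_1,\dots,g_r$
with
\[
 [a,b]\,g_1\cdots g_r=1,
\]
where the $g_j\neq1$ are the local monodromies at the branch points of
$C\to C/G$. Call an irreducible complex representation $W$ of $G$
\emph{ramified} on $C$ if some $g_j$ acts non-trivially on it. This property
depends only on the kernel of $W$. If $W$ is not ramified, then $G$ acts on it
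through an abelian group, so $\dim W=1$.

Let $W$ be non-trivial, and write the eigenvalues of $g_j$ on $W$ as
$\exp(2\pi\sqrt{-1}\,\theta_{jk})$ with $0\le\theta_{jk}<1$. With suitable
orientation conventions, the Chevalley--Weil formula \cite{CW34} gives the
multiplicity of $W$ in $H^0(C,\Omega^1)$ as
\[
 m(W)=\bigl(g(C/G)-1\bigr)\dim W+\sum_{j,k}\theta_{jk}=\sum_{j,k}\theta_{jk}.
\]
So $m(W)>0$ if and only if $W$ is ramified. Passing to the dual replaces each
non-zero $\theta_{jk}$ by $1-\theta_{jk}$, whence
\begin{equation}\label{ranks}
 m(W)+m(W^\vee)=\sum_{j=1}^r\rk\,(g_j-1\mid W).
\end{equation}

\begin{lemma}\label{unique}
Exactly one irreducible representation $V$ of $G$ is ramified on both curves.
Its character $\chi$ takes values in $\ZZ$, and $V\cong V^\vee$ occurs exactly
once in each $\Omega_i$. All other irreducible representations of $G$ have
dimension~$1$.
\end{lemma}

\begin{proof}
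Write $m_i$ for multiplicities in $\Omega_i$. Then
\[
 2=p_g(S)=\dim(\Omega_1\otimes\Omega_2)^G
 =1+\sum_{W\text{ non-trivial}}m_1(W)\,m_2(W^\vee).
\]
By \S\ref{CW}, the term of $W$ is positive exactly when $W$ is ramified on both
curves. So there is a unique such representation $V$, and
$m_1(V)=m_2(V^\vee)=1$. The Galois conjugates of $V$, among them $V^\vee$, have
the same kernel as $V$. By uniqueness they are isomorphic to $V$, so $\chi$ is
integer-valued. Any other irreducible representation is unramified on one of
the curves, and thus has dimension~$1$.
\end{proof}

\para{}\label{P}
Put $d=\dim V$, and let $V_i\subset\Omega_i$ be the copy of $V$. The element
$\varepsilon=\sum_g\chi(g)g$ of $\ZZ[G]$ is a non-zero multiple of the central
idempotent of $V$. Let $P_i$ be the image of $\varepsilon$ on the Jacobian
$J(C_i)$. It is an abelian variety on which $G$ acts. Its $1$-forms pull back
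to $V_i$ under $\varepsilon\colon J(C_i)\to P_i$, and its tangent space is
isomorphic to $V^\vee\cong V$.

\begin{lemma}\label{elliptic}
Each $P_i$ contains an elliptic curve.
\end{lemma}

\begin{proof}
Suppose that $P=P_i$ contains none. For $u\in\ZZ[G]$, the dimension of the
abelian subvariety $uP$ is the rank of $u$ on $V$. Hence
\begin{equation}\label{norank}
 \text{no element of $\ZZ[G]$ has rank $1$ on $V$.}
\end{equation}
In particular $d\ge2$.

\emph{Step 1: $P$ is a surface.}
By Lemma~\ref{unique} we have $\CC[G]\cong\CC[G/[G,G]]\oplus V^{\oplus d}$.
Taking the trace of an element $g\neq1$ gives
\[
 \chi(g)\le0,\qquad\text{with strict inequality if } g\in[G,G].
\]
In particular $G$ acts faithfully on $V$. For $W=V$ and $C=C_i$, the ranks in
\eqref{ranks} add up to $2$, and none of them is $0$ or $1$. So $r=1$, the
element $g=g_1$ is a commutator, and $g-1$ has rank~$2$. Let $n\ge2$ be the
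order of $g$. Then
\[
 d-2=\dim V^g=\frac1n\sum_{k=0}^{n-1}\chi(g^k)<\frac dn\le\frac d2,
\]
so $d\le3$. The element $1+g+\dots+g^{n-1}$ has rank $d-2$, so \eqref{norank}
excludes $d=3$. Thus $d=2$.

\emph{Step 2: the periods of $P$.}
Since $V\cong V^\vee$, the pair of eigenvalues of any $h\in G$ on $V$ is stable
under inversion. It is not $\{1,-1\}$, by \eqref{norank} applied to $h-1$.
Hence $\det h=1$. Therefore the $G$-invariants in
\[
 H^2(P,\CC)\cong{\textstyle\bigwedge^2}V\oplus(V\otimes V^\vee)\oplus
 {\textstyle\bigwedge^2}V^\vee
\]
have dimension $3$ and include the holomorphic $2$-form $\omega$. The space
$H^2(P,\QQ)^G$ contains an ample class. The orthogonal complement of this class
in $H^2(P,\QQ)^G$ is a rational plane whose complexification contains $\omega$.
So the periods of $\omega$ span a $\QQ$-vector space of dimension at most~$2$.

Write $P=\CC^2/\Gamma$ and $\omega=dz_1\wedge dz_2$. The numbers
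$\det(\lambda,\mu)$ with $\lambda,\mu\in\Gamma$ are periods of $\omega$. Fix
$\lambda\neq0$. The homomorphism $\mu\mapsto\det(\lambda,\mu)$ on
$\Gamma\cong\ZZ^4$ has an image of rank at most $2$, so its kernel
$\Gamma\cap\CC\lambda$ has rank at least $2$. Then
$\CC\lambda/(\Gamma\cap\CC\lambda)$ is an elliptic curve in $P$, a
contradiction.
\end{proof}

\begin{theorem}\label{B}
There are elliptic curves $L_1$, $L_2$ and an algebraic cycle on $S\times X$,
where $X$ is the Kummer K3 surface of $L_1\times L_2$, that induces an
isomorphism $T(S)\to H^2(X)^\tra$.
\end{theorem}

\begin{proof}
The space $H^{2,0}(C_1\times C_2)=\Omega_1\otimes\Omega_2$ carries the
hermitian form $\langle\sigma,\tau\rangle=\int\sigma\wedge\bar\tau$, which is
positive definite and invariant under $G\times G$. Let $\sigma$ span the line
$(V_1\otimes V_2)^G$, and view it as a $2$-form on $S$. The subspace
$V_1\otimes V_2$ has no $(G\times G)$-invariants, so it is orthogonal to the
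generator $\eta_1\otimes\eta_2$ of $\alpha^*H^{2,0}(A)$. Thus $\sigma$ spans
$H^2_\new(S)^{2,0}$.

By Lemma~\ref{elliptic} and Poincar\'e reducibility, $P_i$ maps onto an
elliptic curve $L_i$. Let $f_i$ be the composite
$C_i\to J(C_i)\to P_i\to L_i$. It pulls the invariant differential back to a
non-zero form $\omega_i\in V_i$. As $V_i$ is irreducible, the forms
$g^*\omega_1\otimes h^*\omega_2$ with $g,h\in G$ span $V_1\otimes V_2$. They
cannot all be orthogonal to $\sigma$. After replacing $f_1$ and $f_2$ by
suitable $f_1\circ g$ and $f_2\circ h$, we may assume that
$\langle\sigma,\omega_1\otimes\omega_2\rangle\neq0$.

Choose a blow-up $Y$ of $C_1\times C_2$ on which the rational maps to $S$ and,
through $f_1\times f_2$, to $X$ become morphisms
\[
 S\xleftarrow{\ p\ }Y\xrightarrow{\ s\ }X .
\]
Scale the holomorphic $2$-form $\omega_X$ so that
$s^*\omega_X=\omega_1\otimes\omega_2$. The cycle $(p,s)_*[Y]$ induces
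$s_*p^*\colon H^2(S)\to H^2(X)$, and the projection formula gives
\[
 \int_X s_*p^*\sigma\wedge\bar\omega_X
 =\langle\sigma,\omega_1\otimes\omega_2\rangle\neq0 .
\]
Now apply \S\ref{simple} to $s_*p^*\colon H^2_\new(S)\to H^2(X)$.
\end{proof}

\section{Motivated K3 partners}\label{motivated}

It remains to treat question C and the two conjectures. This section does not
depend on Section~\ref{algebraic}.

\para{Motives.}\label{motives}
We work with Andr\'e's motives over $\CC$, whose morphisms are the motivated
correspondences. They form a semisimple Tannakian category
\cite[Th\'eor\`eme 0.4]{And96}. We write $\HH(Z)=\bigoplus_i\HH^i(Z)$ for the
motive of a smooth projective variety $Z$. A motive is \emph{abelian} if it lies
in the Tannakian subcategory generated by abelian varieties. Since $\alpha^*$ is
injective and $b_1(S)=b_3(S)=4$, we have
\begin{equation}\label{split}
 \HH(S)\cong\HH(A)\oplus\HH^2(S)_\new,
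 \qquad\text{where }\HH^2(S)_\new=\ker\alpha_* .
\end{equation}

Let $M$ be a motive with a model over a finitely generated field
$K\subset\CC$. Denote its Mumford--Tate group by $\GB(M)$. Denote by $\Glc(M)$
the identity component of the Zariski closure of the image of Galois on its
$\ell$-adic realisation. This group does not change when $K$ is enlarged
\cite[Proposition 1.3]{Moo17}, so any finite set of varieties and motivated
cycles may be assumed to be defined over $K$. The \emph{Mumford--Tate
conjecture} for $M$ says that $\Glc(M)=\GB(M)\otimes\QQ_\ell$ for all $\ell$.
The \emph{Tate conjecture} for $S$ says that algebraic classes span the
$\Glc$-invariants in each $H^{2i}(S,\QQ_\ell)(i)$.

\para{}\label{inputs}
We shall use the following results.
\begin{itemize}
\item[(a)] Every morphism between the Hodge realisations of abelian motives is
 motivated \cite[Th\'eor\`eme 0.6.2]{And96}.
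\item[(b)] The motive of a K3 surface is abelian
 \cite[Th\'eor\`eme 7.1]{And96}.
\item[(c)] Let $\mathbb V$ be a polarised variation of Hodge structures of K3
 type, with an integral structure, on a smooth connected variety $B$. After
 replacing $B$ by a finite \'etale cover, there is an abelian scheme
 $a\colon\mathcal A\to B$ and an embedding of variations
 $\mathbb V\hookrightarrow R^2a_*\QQ$. One takes for $\mathcal A$ the square of
 the Kuga--Satake scheme; see \cite[\S\S4--6]{Del72}, or
 \cite[\S4.2 and \S6.4]{Huy16}.
\item[(d)] For an abelian surface $A$ and a K3 surface $X$ over $K$, the motive
 $\HH^2(A\times X)(1)$ satisfies the Mumford--Tate conjecture
 \cite[Theorem 1.1]{Com16}.
\end{itemize}
We also need Andr\'e's deformation principle \cite[Th\'eor\`eme 0.5]{And96}.
It is stated for projective morphisms, and a simultaneous resolution need not be
projective. His proof adapts as follows; a related extension is given in
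\cite{Sol19}.

\begin{lemma}\label{deform}
Let $w\colon\mathcal W\to B$ be a family in the sense of \S\ref{chain}. If a
global section $\xi$ of $R^{2k}w_*\QQ$ is motivated at one point $0\in B$, then
it is motivated at every point.
\end{lemma}

\begin{proof}
Chow's lemma \cite[Theorem IV.3.1]{Knu71} and resolution of singularities give
a proper birational morphism $\pi\colon Y\to\mathcal W$, with $Y$ open in a
smooth projective variety $\bar Y$. The graph of $\pi$ is a cycle on
$\bar Y\times\mathcal W$ that is flat over $B$. Its fibres are algebraic
correspondences $\rho_b\colon H^{2k}(\bar Y)\to H^{2k}(\mathcal W_b)$. For each
class $y$, the map $b\mapsto\rho_b(y)$ is a section of the local system
$R^{2k}w_*\QQ$. It equals $\xi$ as soon as the two agree at one point.

Over a dense open subset $U\subset B$, the morphism $Y\to B$ is smooth and
projective, and $\pi$ is birational on fibres. By the theorem of the fixed part
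\cite[Th\'eor\`eme 4.1.1]{Del71}, the section $\pi^*\xi$ over $U$ comes from a
class $y\in H^{2k}(\bar Y)$. Then $\rho_b(y)=\pi_{b*}\pi_b^*\xi_b=\xi_b$ for
$b\in U$, and hence for all $b$. So the motivated class $\xi_0$ lies in the
image of $\rho_0$. By semisimplicity, $\xi_0=\rho_0(y')$ for a motivated class
$y'$. Therefore $\xi_b=\rho_b(y')$ is motivated for all $b$.
\end{proof}

\begin{theorem}\label{abelian}
Under the hypothesis of point 3 of Theorem~\ref{main}, the motive $\HH(S)$ is
abelian.
\end{theorem}

\begin{proof}
Blowing up a point only adds a summand $\QQ(-1)$, so for surfaces the property
of having an abelian motive is a birational invariant. It holds for a surface
dominated by a product of two curves, whose motive is a summand of the motive of
a blow-up of that product. By \S\ref{chain}, it suffices to show that in a family
$f\colon\mathcal S\to B$ of surfaces as in \S\ref{setting} the property passes
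from one fibre $\mathcal S_0$ to all others.

Apply \ref{inputs}(c) to the variation $\mathbb V$ of \S\ref{chain}. After a
finite \'etale base change we obtain a morphism of variations
\[
 \kappa\colon R^2f_*\QQ\twoheadrightarrow\mathbb V\hookrightarrow R^2a_*\QQ .
\]
By Poincar\'e duality, $\kappa$ is a global section of $R^4w_*\QQ$ for the
family $w\colon\mathcal S\times_B\mathcal A\to B$. It is motivated at $0$ by
\ref{inputs}(a), and so at every $b$ by Lemma~\ref{deform}. Thus
$\HH^2(\mathcal S_b)_\new$ embeds in $\HH^2(\mathcal A_b)$, and
$\HH(\mathcal S_b)$ is abelian by \eqref{split}.
\end{proof}

\begin{corollary}\label{C}
Under the same hypothesis, $\iota$ is motivated for every K3 partner
$(X,\iota)$ of $S$, the motive $\HH(S)$ satisfies the Mumford--Tate conjecture,
and $S$ satisfies the Tate conjecture.
\end{corollary}

\begin{proof}
Splitting off the divisor classes shows that $T(S)$ and $H^2(X)^\tra$ underlie
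submotives of $\HH^2(S)_\new$ and $\HH^2(X)$. They are abelian by
Theorem~\ref{abelian} and \ref{inputs}(b). So $\iota$ is motivated by
\ref{inputs}(a).

A partner $X$ exists by Theorem~\ref{A}. By \eqref{split} and what we just
proved, $N=\HH^2(S)(1)$ is isomorphic to $\HH^2(A\times X)(1)$ up to trivial
summands. Hence $N$ satisfies the Mumford--Tate conjecture by \ref{inputs}(d).
The $\Glc$-invariants in $H^2(S,\QQ_\ell)(1)$ are therefore spanned by Hodge
classes, which are algebraic by the Lefschetz $(1,1)$ theorem. This proves the
Tate conjecture, since degrees $0$ and $4$ are trivial.

Finally we pass from $N$ to $M=\HH(S)$. By \ref{inputs}(a) we have
$\Glc(M)\subset\GB(M)\otimes\QQ_\ell$, and both groups map onto
$\GB(N)\otimes\QQ_\ell$. It remains to see that $\Glc(M)$ contains the kernel of
$\GB(M)\to\GB(N)$. An element of this kernel is a ring automorphism that acts by
a scalar on $H^2$, and in particular on $\bigwedge^2H^1\subset H^2$. So it acts
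by a scalar $t$ on $H^1$, and by $t^i$ on every $H^i$. Thus the kernel is the
weight torus. By the Weil conjectures, this torus lies in the Zariski closure of
the group generated by a Frobenius element, and hence in $\Glc(M)$.
\end{proof}

\noindent
Theorems \ref{A} and \ref{B} and Corollary~\ref{C} together prove
Theorem~\ref{main}.

\end{document}
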